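\documentclass[10pt]{article}

\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\makeatletter\let\c@equation\c@theorem\makeatother
\renewcommand{\theequation}{\thetheorem}
\renewcommand{\theenumi}{\alph{enumi}}
\renewcommand{\labelenumi}{(\theenumi)}

\newcommand{\bbH}{\mathbb H}
\newcommand{\bbQ}{\mathbb Q}
\newcommand{\bbZ}{\mathbb Z}
\newcommand{\calbh}{\mathcal{BH}}
\newcommand{\calc}{\mathcal C}
\newcommand{\calf}{\mathcal F}
\newcommand{\calg}{\mathcal G}
\newcommand{\calh}{\mathcal H}
\newcommand{\cali}{\mathcal I}
\newcommand{\calj}{\mathcal J}
\newcommand{\calk}{\mathcal K}
\newcommand{\call}{\mathcal L}
\newcommand{\calo}{\mathcal O}
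\newcommand{\calw}{\mathcal W}
\newcommand{\bfE}{\mathbf E}
\newcommand{\bfF}{\mathbf F}
\newcommand{\pt}{\mathrm{pt}}
\newcommand{\GROUPOIDS}{\mathsf{GROUPOIDS}^{\mathrm{inj}}}
\DeclareMathOperator{\aut}{aut}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\dch}{dch}
\DeclareMathOperator{\colim}{colim}
\DeclareMathOperator{\cone}{cone}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\map}{map}
\DeclareMathOperator{\mor}{mor}
\DeclareMathOperator{\Or}{Or}
\DeclareMathOperator{\Sub}{Sub}

\begin{document}

\title{Equivariant Chern Characters for Arbitrary Coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We identify every rational equivariant cohomology theory for proper actions of
discrete groups with Bredon hypercohomology. No assumption is made about the
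coefficients. As a consequence, the Mackey structure in L\"uck's theorem on
equivariant Chern characters is replaced by a necessary and sufficient
condition. For a fixed group $G$, all such theories have a Chern character if
and only if every finite subgroup of $G$ is cyclic of prime power order.
Integrally, every proper equivariant homology or cohomology theory satisfying
the disjoint union axiom comes from a spectrum over the category of groupoids.

\smallskip\noindent
Key words: equivariant cohomology theory, equivariant Chern character, Hall's
universal group.\\
Mathematics Subject Classification 2020: 55N91, 55P62, 20F50.
\end{abstract}

\setcounter{section}{-1}
\section{Introduction}

Our aim is to decide when a proper equivariant cohomology theory $\calh^*_?$
with values in $\bbQ$-modules admits an equivariant Chern character, and to
describe $\calh^*_?$ when it does not. By a \emph{Chern character} we mean an
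isomorphism of equivariant cohomology theories
$$\ch^n_G(X,A)\colon \calh^n_G(X,A)\xrightarrow{\cong}
\calbh^n_G(X,A)=\prod_{p+q=n}H^p_G(X,A;\calh^q)$$
onto the associated Bredon cohomology which is the identity on the
coefficients $\calh^q(L)=\calh^q_L(\pt)$, where $L$ runs through the finite
groups. Let $\cali$ be the category of finite groups whose morphisms are the
conjugacy classes of injective homomorphisms. Each $\calh^q$ is a
\emph{$\bbQ\cali$-module}, i.e.\ a contravariant functor from $\cali$ to
$\bbQ$-modules.

L\"uck \cite[Theorems 4.6 and 5.5]{Lueck05} constructs a Chern character if the
coefficients are injective, and shows that a Mackey structure makes them
injective. This extends the non-equivariant result of Dold \cite{Dold} and the
case of $K$-theory treated in \cite{LueckOliver}. The homological version is in
\cite{Lueck02}.

Our main result has no hypothesis on the coefficients. A cochain complex $M$ of
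$\bbQ\cali$-modules defines a proper equivariant cohomology theory
$\bbH^*_?(-;M)$, its Bredon hypercohomology (see Section~\ref{sec:hyper}). If
the differential of $M$ vanishes, this is a product of Bredon cohomology groups
as above.

\begin{theorem}[The derived Chern character]\label{the:derived}
Let $\calh^*_?$ be a proper equivariant cohomology theory with values in
$\bbQ$-modules. Then there is a cochain complex $M$ of $\bbQ\cali$-modules
together with isomorphisms
$$\dch^n_G(X,A)\colon \calh^n_G(X,A)\xrightarrow{\cong}\bbH^n_G(X,A;M)$$
for all groups $G$, relative finite proper $G$-$CW$-pairs $(X,A)$ and
$n\in\bbZ$. They are natural and compatible with boundary maps and induction.
If $\calh^*_?$ satisfies the disjoint union axiom, such isomorphisms exist for
all proper $G$-$CW$-pairs. The complex $M$ is unique up to isomorphism in the
derived category, and every complex occurs.
\end{theorem}

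This classification tells us exactly what is needed in place of a Mackey
structure.

\begin{theorem}[The optimal condition on the coefficients]\label{the:optimal}
Let $N^q$ for $q\in\bbZ$ be $\bbQ\cali$-modules. Consider the proper equivariant
cohomology theories with values in $\bbQ$-modules which satisfy the disjoint
union axiom and have coefficients $N^*$.
\begin{enumerate}
\item All of them have a Chern character if and only if
\begin{equation}\label{eq:E}
\Ext^r_{\bbQ\cali}(N^q,N^{q-r+1})=0\quad\text{for all } q\in\bbZ,\ r\ge2;
\end{equation}
\item If one of them has a Chern character, it is unique if and only if
\begin{equation}\label{eq:U}
\Ext^r_{\bbQ\cali}(N^q,N^{q-r})=0\quad\text{for all } q\in\bbZ,\ r\ge1.
\end{equation}
\end{enumerate}
\end{theorem}

Injective modules satisfy both conditions, and L\"uck's Chern character is
recovered in Remark~\ref{rem:Lueck}. An individual theory has a Chern character
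if and only if all its Atiyah-Hirzebruch spectral sequences collapse
(Theorem~\ref{the:criterion}). One might hope that the induction structure alone
forces this. The next result determines the groups for which it does.

\begin{theorem}[Groups for which no hypothesis is needed]\label{the:groups}
For a group $G$ the following are equivalent, where $\calh^*_?$ runs through all
proper equivariant cohomology theories with values in $\bbQ$-modules satisfying
the disjoint union axiom.
\begin{enumerate}
\item The $G$-cohomology theories $\calh^*_G$ and $\calbh^*_G$ are always
isomorphic;
\item The vector spaces $\calh^2_G(X,A)$ and $\calbh^2_G(X,A)$ are always
isomorphic for finite proper $G$-$CW$-pairs of dimension two;
\item Every finite subgroup of $G$ is cyclic of prime power order.
\end{enumerate}
\end{theorem}

For instance, these conditions hold for $PSL_2(\bbZ)$ and for all groups
$\bbZ^n\rtimes\bbZ/p^k$ with $p$ prime, and they fail for $SL_2(\bbZ)$.

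Our method also works over the integers. Let $\GROUPOIDS$ be the category of
small groupoids and faithful functors.

\begin{theorem}[Representation by spectra over groupoids]\label{the:spectra}
Every proper equivariant cohomology theory satisfying the disjoint union axiom
is isomorphic to $H^*_?(-;\bfE)$ for a contravariant functor $\bfE$ from
$\GROUPOIDS$ to $\Omega$-spectra which respects equivalences. Every proper
equivariant homology theory satisfying the disjoint union axiom is isomorphic to
$H_*^?(-;\bfE)$ for a covariant functor $\bfE$ from $\GROUPOIDS$ to spectra
which respects equivalences.
\end{theorem}

This answers Question~1 of Lackmann \cite{Lackmann} for proper actions. It
applies to equivariant bordism, the example singled out there. We do not treat
infinite isotropy groups.

Lackmann's paper is the closest earlier work besides \cite{Lueck05}. It deals
with theories on spaces over one fixed category $\calc$, such as the orbit
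category of one group. He obtains homological Chern characters for flat
coefficients. For finite $\calc$ he shows that all rational theories have a
Chern character precisely when $\bbQ\calc$ is hereditary. This is the case for
the orbit category of a finite group with respect to a family of cyclic
subgroups of prime power order. Hereditary orbit categories of infinite groups
are classified by Lackmann and Li \cite{LackmannLi}. These papers do not use an
induction structure, and this makes a difference in both directions. The
counterexamples needed for Theorem~\ref{the:groups} must carry one, and the
theorem puts no condition on the infinite subgroups of $G$, although already
$\bbQ[\bbZ^2]$ is not hereditary. Algebraic models of a similar shape are known
for rational global spectra \cite[Section 4.5]{SchwedeBook}, but there a
spectrum is given from the outset.

The difficulty is that the axioms link the theories for different groups only
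on the level of cohomology groups. We overcome it by showing that the whole
equivariant theory is determined by its part for a single group, P.~Hall's
universal locally finite group (Theorem~\ref{the:reduction}). The role of this
group resembles that of Schwede's universal compact Lie group
\cite{SchwedeOrb} and of its discrete analogue in \cite{Lenz}, which are both
monoids.

All groups are discrete, $\calf$ denotes the family of finite subgroups, and the
trivial group counts as cyclic of prime power order. The sections are as
follows.

\medskip
\begin{tabular}{ll}
\ref{sec:theories}. & Equivariant Cohomology Theories and Representability\\
\ref{sec:Hall}. & Reduction to Hall's Universal Group\\
\ref{sec:hyper}. & Bredon Hypercohomology\\
\ref{sec:derived}. & The Construction of the Derived Chern Character\\
\ref{sec:existence}. & Existence and Uniqueness of the Chern Character\\
\ref{sec:counter}. & Theories without a Chern Character\\
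\ref{sec:spectra}. & Equivariant Theories and Spectra\\
 & References
\end{tabular}

\section{Equivariant Cohomology Theories and Representability}
\label{sec:theories}

This section puts the axioms of \cite[Section 1]{Lueck05} into the form in which
we use them and records the representability theorems we need. Theories take
values in abelian groups, and the disjoint union axiom is assumed only when
stated.

Let $(X,A)$ be a proper $G$-$CW$-pair and $(X',A')$ a proper $G'$-$CW$-pair. A
\emph{morphism} $(\alpha,f)\colon(G,X,A)\to(G',X',A')$ consists of a
homomorphism $\alpha\colon G\to G'$ whose kernel acts freely on $X$ and an
$\alpha$-equivariant map of pairs $f$. The condition on $\alpha$ says that it is
injective on all isotropy groups, so morphisms can be composed. If
$\overline f\colon\ind_\alpha(X,A)\to(X',A')$ is the adjoint of $f$, put
$$(\alpha,f)^*=\ind_\alpha\circ\,\calh^n_{G'}(\overline f)\colon
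\calh^n_{G'}(X',A')\to\calh^n_G(X,A).$$
By the axioms this is functorial, and it is bijective whenever
$\calh^n_{G'}(\overline f)$ is. Compatibility with conjugation implies that
$\calh^q(L)=\calh^q_L(\pt)$ is a contravariant functor on $\cali$, and that the
centralizer $C_GL$ acts trivially on $\calh^q_G(G/L)\cong\calh^q(L)$
\cite[Lemma 1.5]{Lueck05}.

The boundary maps determine, and are determined by, the suspension isomorphisms
$$\sigma\colon\calh^n_G(X,A)\xrightarrow{\cong}
\calh^{n+1}_G\bigl((X,A)\times([0,1],\{0,1\})\bigr).$$
Hence a \emph{transformation} of equivariant cohomology theories is a collection
of homomorphisms commuting with $\sigma$ and with all $(\alpha,f)^*$.

We call a pointed $G$-$CW$-complex $Y$ \emph{proper} if the isotropy groups away
from the base point are finite, and put
$\widetilde\calh^n_G(Y)=\calh^n_G((Y,*)\times\underline EG)$. Homotopy invariance
and excision give $\calh^n_G(X,A)\cong\widetilde\calh^n_G(X/A)$, where
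$X/\emptyset=X_+$. In this way proper $G$-cohomology theories correspond to
reduced theories on proper pointed complexes.

In order to deal with theories which lack the disjoint union axiom, define
$$\widehat\calh^n_G(X,A)=\lim_{X'}\calh^n_G(X',A),$$
where $X'$ runs through the $G$-subcomplexes $A\subseteq X'\subseteq X$ for
which $(X',A)$ is relative finite. This is also the limit of
$\widetilde\calh^n_G$ over the finite pointed $G$-subcomplexes of $X/A$. The
functors $\widehat\calh^n_G$ need not have long exact sequences. But they inherit
the maps $(\alpha,f)^*$, the induction isomorphisms and the suspension
isomorphisms, and they factor through the pointed $G$-homotopy type of $X/A$.
They agree with $\calh^n_G$ on relative finite pairs. So a transformation
$\widehat\calh^*_?\to\widehat\calk^*_?$ is the same as a transformation from
$\calh^*_?$ to $\calk^*_?$ defined on relative finite pairs.

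\begin{lemma}\label{lem:homology}
Let $g\colon(X,A)\to(X',A')$ be a map of proper $G$-$CW$-pairs inducing
isomorphisms $H_*(X^L,A^L;\bbZ)\to H_*(X'^L,A'^L;\bbZ)$ for all finite subgroups
$L$. Then $\calh^*_G(g)$ and $\widehat\calh^*_G(g)$ are bijective.
\end{lemma}

\begin{proof}
On each fixed point set the map $\Sigma^2(X/A)\to\Sigma^2(X'/A')$ is a homology
isomorphism of simply connected $CW$-complexes. By the equivariant Whitehead
theorem it is a pointed $G$-homotopy equivalence. Now use $\sigma^2$.
\end{proof}

The representability theorems below are known. We pass freely between proper
$G$-$CW$-complexes and free contravariant $CW$-complexes over the orbit category
$\Or(G,\calf)$, see \cite[Section 7]{DavisLueck}.

\begin{theorem}[Representability for one group]\label{the:Brown}
Let $G$ be a countable group.
\begin{enumerate}
\item A proper $G$-cohomology theory $\calk^*$ satisfying the disjoint union
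axiom is represented by a contravariant $\Or(G,\calf)$-$\Omega$-spectrum. In
particular there are proper pointed $G$-$CW$-complexes $Z_n$ and classes
$\iota_n\in\widetilde\calk^n(Z_n)$ such that $f\mapsto f^*\iota_n$ is a bijection
$[Y,Z_n]^G_*\to\widetilde\calk^n(Y)$ for all proper pointed $Y$;
\item For every proper $G$-cohomology theory $\calk^*$ there is a theory
$\call^*$ satisfying the disjoint union axiom with
$\widehat\calk^*\cong\widehat\call^*$. If $\calk^*$ and $\call^*$ are any two
theories satisfying this axiom, every transformation
$\widehat\calk^*\to\widehat\call^*$ is induced by a transformation
$\calk^*\to\call^*$;
\item A proper $G$-homology theory satisfying the disjoint union axiom is
represented by a covariant $\Or(G,\calf)$-spectrum.
\end{enumerate}
\end{theorem}

Assertion (a) is Brown's theorem for spaces over a category \cite{Barcenas}.
Assertion (b) is Adams' theorem in the form proved by Neeman \cite{Neeman}. It
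is applied to the homotopy category of $\Or(G,\calf)$-spectra, whose compact
objects, the retracts of finite spectra, form an essentially countable category
(compare \cite{Lackmann}). Assertion (c) is \cite[Theorem A]{Lackmann}.

\section{Reduction to Hall's Universal Group}\label{sec:Hall}

Hall \cite{Hall} constructed a countable locally finite group $U$ with two
properties:
\begin{itemize}
\item every finite group embeds into $U$;
\item any two embeddings of a finite group into $U$ are conjugate.
\end{itemize}
It follows that an embedding of a subgroup of a finite group extends to the
whole group. It also follows that $\cali$ is equivalent to the small category
$\Sub(U,\calf)$ of \cite[Section 3]{Lueck05}.

The proof of the next lemma follows the acyclicity argument for mitotic and
binate groups, due to Baumslag, Dyer and Heller \cite{BDH} and to Berrick
\cite{Berrick}.

\begin{lemma}[Acyclic centralizers]\label{lem:acyclic}
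For every finite subgroup $H\subseteq U$ the group $C=C_UH$ satisfies
$H_n(C;\bbZ)=0$ for all $n\ge1$.
\end{lemma}

\begin{proof}
Let $K\subseteq C$ be a finite subgroup. Extend the inclusion of the finite
group $HK$ to an embedding $HK\times K\to U$, and let $\psi\colon K\to U$ be its
restriction to the second factor. Then $\psi(K)$ lies in $C$ and commutes with
$K$. The two homomorphisms $H\times K\to U$ given by
$$(h,k)\mapsto h\psi(k)\qquad\text{and}\qquad(h,k)\mapsto hk\psi(k)$$
are injective and hence conjugate. They agree on $H$, so the conjugating element
lies in $C$. Thus $\psi$ and $k\mapsto k\psi(k)$ are conjugate as homomorphisms
$K\to C$.

It suffices to prove the lemma for homology with coefficients in an arbitrary
field, and we use induction on $n\ge1$. Let $x\in H_n(C)$. As $C$ is locally
finite, $x$ comes from some $y\in H_n(K_0)$ for a finite subgroup $K_0$. By the
induction hypothesis there is an inclusion $j\colon K_0\to K$ into a finite
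subgroup of $C$ which induces zero on $H_i$ for $0<i<n$. By the K\"unneth formula
$(j,j)\colon K_0\to K\times K$ sends $y$ to $j_*y\otimes1+1\otimes j_*y$. Choose
$\psi$ for $K$ as above and apply the homomorphism $K\times K\to C$,
$(a,b)\mapsto a\psi(b)$. Since conjugate homomorphisms agree on homology, we
obtain $\psi_*j_*y=x+\psi_*j_*y$. Hence $x=0$.
\end{proof}

For a group $G$ consider the family of finite subgroups of $G\times U$ which
meet both $G\times1$ and $1\times U$ trivially. Its members are the graphs
$\Gamma_\phi$ of embeddings $\phi\colon H\to U$ of finite subgroups
$H\subseteq G$. Let $E_G$ be its classifying space. This is a
$(G\times U)$-$CW$-complex whose isotropy groups belong to the family and for
which each $E_G^{\Gamma_\phi}$ is contractible. Both $G$ and $U$ act freely on
it. To a proper $G$-$CW$-pair we assign the proper $U$-$CW$-pair
$$\Phi(X,A)=G\backslash\bigl((X,A)\times E_G\bigr),$$
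where $U$ acts trivially on $X$.

\begin{lemma}\label{lem:fixed}
\begin{enumerate}
\item For every finite subgroup $H\subseteq G$ the space $(U\backslash E_G)^H$
has the integral homology of a point;
\item If $G=U$ and $L\subseteq U$ is finite, then $(\Phi X)^L$ is a model for
the Borel construction $EC_UL\times_{C_UL}X^L$, naturally in $X$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Since $U$ acts freely, the preimage of $(U\backslash E_G)^H$ in $E_G$ is the
disjoint union of the subcomplexes $E_G^{\Gamma_\phi}$, where $\phi$ runs through
the homomorphisms $H\to U$. Such a subcomplex is contractible if $\phi$ is
injective and empty otherwise. The group $U$ permutes the embeddings
transitively with stabilizer $C_U\phi(H)$. Hence
$(U\backslash E_G)^H=C_U\phi(H)\backslash E_G^{\Gamma_\phi}$ is a model for
$BC_U\phi(H)$, and Lemma~\ref{lem:acyclic} applies.

(b) Apply the same argument to $X\times E_U$ with the roles of the two factors
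of $U\times U$ exchanged. It gives
$(\Phi X)^L=C_UL\backslash(X^L\times E_U^\Gamma)$, where $\Gamma$ is the diagonal
copy of $L$. The space $E_U^\Gamma$ is contractible and $C_UL$ acts freely on
it.
\end{proof}

The obvious projections define two morphisms
$$(G,X,A)\xleftarrow{\ p\ }\bigl(G\times U,(X,A)\times E_G\bigr)
\xrightarrow{\ q\ }\bigl(U,\Phi(X,A)\bigr).$$
The map $q^*$ is an induction isomorphism. The map $p^*$ is the composite of an
induction isomorphism with the map induced by
$(X,A)\times U\backslash E_G\to(X,A)$. So it is bijective by
Lemmas~\ref{lem:homology} and \ref{lem:fixed}~(a). For every proper equivariant
cohomology theory we thus get isomorphisms
\begin{equation}\label{eq:theta}
\theta=(q^*)^{-1}\circ p^*\colon\calh^n_G(X,A)\xrightarrow{\cong}
\calh^n_U(\Phi(X,A))
\end{equation}
which commute with $\sigma$. The same holds for $\widehat\calh$.

\begin{theorem}[Reduction to one group]\label{the:reduction}
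Let $\calh^*_?$ and $\calk^*_?$ be proper equivariant cohomology theories. Every
transformation $T\colon\calh^*_U\to\calk^*_U$ of proper $U$-cohomology theories
extends uniquely to a transformation $T_?\colon\calh^*_?\to\calk^*_?$. If $T$ is
an isomorphism, so is $T_?$. The same is true for transformations
$\widehat\calh^*_U\to\widehat\calk^*_U$, and for proper equivariant homology
theories.
\end{theorem}

\begin{proof}
An extension commutes with $p^*$ and $q^*$. So it must be given by
$$T_G=\theta^{-1}\circ T\circ\theta,$$
and we take this as the definition. It commutes with $\sigma$ and is bijective
if $T$ is.

Consider a morphism $(\alpha,f)\colon(G,X,A)\to(G',X',A')$. An isotropy group of
$X\times E_G$ is the graph of an embedding of a subgroup of some $G_x$. As
$\alpha$ is injective on $G_x$, the image of this graph under $\alpha\times\id$
is again the graph of an embedding. Hence there is an
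$(\alpha\times\id)$-equivariant map $e\colon X\times E_G\to E_{G'}$. The map
$$\widetilde f\colon X\times E_G\to X'\times E_{G'},\qquad
(x,z)\mapsto(f(x),e(x,z))$$
defines a morphism, and it induces a $U$-map
$\Phi f\colon\Phi(X,A)\to\Phi(X',A')$. From $p\circ\widetilde f=f\circ p$ and
$q\circ\widetilde f=\Phi f\circ q$ we get
$\theta\circ(\alpha,f)^*=(\Phi f)^*\circ\theta$ for both theories. Since $T$
commutes with $(\Phi f)^*$, the maps $T_G$ commute with $(\alpha,f)^*$.

It remains to show $T_U=T$. Let $G=U$. The diagonal $\Delta\colon U\to U\times U$
sends finite subgroups to graphs of embeddings, so there is a
$\Delta$-equivariant map $e\colon X\to E_U$. The morphism $d=(\Delta,(\id,e))$
satisfies $p\circ d=\id$ and $q\circ d=(\id_U,s)$ for a $U$-map
$s\colon(X,A)\to\Phi(X,A)$. Hence $s^*\circ\theta=d^*\circ p^*=\id$. So
$\theta^{-1}=s^*$ for both theories, and $T$ commutes with $s^*$.

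We have not used exactness, so the proof applies to $\widehat\calh$ and
$\widehat\calk$. For homology reverse the induced maps in
Lemma~\ref{lem:homology}, in \eqref{eq:theta} and in the argument above.
\end{proof}

\section{Bredon Hypercohomology}\label{sec:hyper}

Next we define the target of the derived Chern character. We write $[-,-]$ for
morphisms in the derived category of $\bbQ\cali$-modules, and regard chain
complexes as cochain complexes by changing the sign of the degree.

For a $G$-$CW$-complex $X$ and a finite group $L$ put
\begin{equation}\label{eq:XL}
X\langle L\rangle=G\backslash\coprod_{\phi\colon L\to G\text{ injective}}
X^{\phi(L)},
\end{equation}
where $g(\phi,x)=(g\phi g^{-1},gx)$. This is the global quotient orbispace of
\cite[Section 1]{LPS}, with orbits in place of homotopy orbits. Inner
automorphisms of $L$ act trivially, so $X\langle?\rangle$ is a contravariant
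functor on $\cali$. For finite $H$ we have
$(G/H)\langle L\rangle=\mor_\cali(L,H)$. Hence for a proper pair the cellular
chain complex
$$C(X,A)=C_*(X\langle?\rangle,A\langle?\rangle;\bbQ)$$
consists of free $\bbQ\cali$-modules, with one summand $\bbQ\mor_\cali(?,H)$ for
each equivariant cell $G/H\times D^p$ of $(X,A)$. A cellular morphism
$(\alpha,f)$ induces a chain map by $(\phi,x)\mapsto(\alpha\phi,f(x))$. For the
morphism $(X,A)\to\ind_\alpha(X,A)$ it is an isomorphism, as one sees on cells.
For conjugation with an element of $G$ it is the identity.

For a cochain complex $M$ of $\bbQ\cali$-modules let $\hom^\bullet(C(X,A),M)$ be
the complex with $\prod_p\hom_{\bbQ\cali}(C_p(X,A),M^{n-p})$ in degree $n$.
Define the \emph{Bredon hypercohomology}
$$\bbH^n_G(X,A;M)=H^n\bigl(\hom^\bullet(C(X,A),M)\bigr)=[C(X,A),M[n]].$$
The second equality holds since $C(X,A)$ is a non-negative chain complex of
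projective modules. By cellular approximation and the properties just listed,
$\bbH^*_?(-;M)$ is a proper equivariant cohomology theory satisfying the
disjoint union axiom. It is functorial in $M$ on the derived category, and its
coefficients are the modules $H^q(M)$. Its Atiyah-Hirzebruch spectral sequence
comes from the filtration of $\hom^\bullet(C(X,A),M)$ by the index $p$.

For a single module $N$, the Yoneda lemma identifies $\hom^\bullet(C(X,A),N)$
with the Bredon cochain complex for the coefficient system $G/H\mapsto N(H)$,
compatibly with induction. We denote its cohomology by $H^*_G(X,A;N)$. In
particular
$$\calbh^*_?=\bbH^*_?\Bigl(-;\bigoplus\nolimits_q\calh^q[-q]\Bigr).$$

For a proper pointed complex $Y$ the formula $\widetilde C(Y)=C(Y,*)$ still
defines a complex of free modules, and
$\widetilde\bbH^n_G(Y;M)=[\widetilde C(Y),M[n]]$. We identify
$\widetilde C(\Sigma Y)$ with $\widetilde C(Y)[1]$, choosing the signs so that
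this induces $\sigma$.

Now let $G=U$ and let $L\subseteq U$ be finite. All embeddings of $L$ are
conjugate, so $Y\langle L\rangle=C_UL\backslash Y^L$. Taking coinvariants under
a locally finite group is exact on $\bbQ$-modules, being a filtered colimit of
exact functors. Therefore
\begin{equation}\label{eq:coinv}
H_i(\widetilde C(Y))(L)=\widetilde H_i(Y^L;\bbQ)_{C_UL}.
\end{equation}

\section{The Construction of the Derived Chern Character}\label{sec:derived}

We first treat the group $U$. As in Dold's construction, the essential input is
that the stable Hurewicz map is a rational isomorphism.

\begin{proposition}\label{pro:U}
Let $\calk^*$ be a proper $U$-cohomology theory with values in $\bbQ$-modules
satisfying the disjoint union axiom. Suppose that $C_UL$ acts trivially on
$\calk^*(U/L)$ for all finite $L\subseteq U$. Then there are a cochain complex
$M$ of $\bbQ\cali$-modules and an isomorphism
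$c\colon\calk^*\to\bbH^*_U(-;M)$. Moreover, every transformation
$\calk^*\to\bbH^*_U(-;N)$ has the form $f_*\circ c$ for some $f\in[M,N]$.
\end{proposition}

\begin{proof}
Choose $Z_n$ and $\iota_n$ as in Theorem~\ref{the:Brown}~(a), and cellular maps
$\epsilon_n\colon\Sigma Z_n\to Z_{n+1}$ with
$\epsilon_n^*\iota_{n+1}=\sigma\iota_n$. By the Yoneda lemma, transformations
from $\calk^*$ to a proper $U$-cohomology theory $\call^*$ correspond bijectively
to sequences $\lambda_n\in\widetilde\call^n(Z_n)$ with
$\epsilon_n^*\lambda_{n+1}=\sigma\lambda_n$. Additivity is automatic, since the
addition in the cohomology of a suspension is induced by the pinch map.

Put $D_n=\widetilde C(Z_n)[-n]$. The maps $\epsilon_n$ induce chain maps
$D_n\to D_{n+1}$. Define
$$M=\colim_{n\to\infty}D_n.$$
Transformations $\calk^*\to\bbH^*_U(-;N)$ then correspond to elements of
$\lim_n[D_n,N]$. Let $c$ correspond to the canonical maps $D_n\to M$. The exact
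sequence
$$0\to\bigoplus_{n\ge0}D_n\to\bigoplus_{n\ge0}D_n\to M\to0$$
shows that $[M,N]\to\lim_n[D_n,N]$ is surjective. This proves the last
assertion.

Both $\calk^*$ and $\bbH^*_U(-;M)$ satisfy the disjoint union axiom. So by
\cite[Lemma 1.1 (b)]{Lueck05} the transformation $c$ is bijective if it is
bijective on the orbits $U/L$ with $L$ finite. For $n>q$ we have
$$\calk^q(U/L)\cong\widetilde\calk^n(S^{n-q}\wedge U/L_+)\cong\pi_{n-q}(Z_n^L).$$
By construction and \eqref{eq:coinv}, the map $c$ on $U/L$ is, up to sign, the
composite
\begin{multline*}
\calk^q(U/L)\cong\colim_n\pi_{n-q}(Z_n^L)\to
\colim_n\widetilde H_{n-q}(Z_n^L;\bbQ)\\
\to\Bigl(\colim_n\widetilde H_{n-q}(Z_n^L;\bbQ)\Bigr)_{C_UL}=H^q(M)(L).
\end{multline*}
The first arrow is the rational Hurewicz map of the spectrum $(Z_n^L)_n$. Its
homotopy groups are $\bbQ$-modules, so this arrow is bijective by Serre's
theorem. It is also $C_UL$-equivariant. Hence $C_UL$ acts trivially on its
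target, and the second arrow is bijective as well.
\end{proof}

\begin{proposition}\label{pro:full}
Every transformation $T\colon\bbH^*_?(-;M)\to\bbH^*_?(-;N)$ is induced by an
element of $[M,N]$. This remains true if $T$ is defined only on relative finite
pairs.
\end{proposition}

\begin{proof}
Apply Proposition~\ref{pro:U} to $\calk^*=\bbH^*_U(-;M)$. We get a complex $M'$,
an isomorphism $c\colon\calk^*\to\bbH^*_U(-;M')$, and $f\in[M',M]$ and
$g\in[M',N]$ with $f_*\circ c=\id$ and $g_*\circ c=T_U$. Evaluating on the orbits
$U/L$ shows that $f$ is bijective on cohomology and hence invertible. So
$T_U=(gf^{-1})_*$, and Theorem~\ref{the:reduction} gives $T=(gf^{-1})_*$.

If $T$ is defined only on relative finite pairs, first extend $T_U$ to all
proper $U$-$CW$-pairs by Theorem~\ref{the:Brown}~(b), and then argue in the same
way.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{the:derived}]
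If $\calh^*_?$ satisfies the disjoint union axiom, Proposition~\ref{pro:U}
applies to $\calh^*_U$. By Theorem~\ref{the:reduction} the isomorphism $c$
extends to an isomorphism $\dch\colon\calh^*_?\to\bbH^*_?(-;M)$.

In general choose by Theorem~\ref{the:Brown}~(b) a proper $U$-cohomology theory
$\calk^*$ satisfying the disjoint union axiom with
$\widehat\calh^*_U\cong\widehat\calk^*$. The two theories agree on orbits. So the
centralizers act trivially on the groups $\calk^*(U/L)$. Multiplication with a
non-zero integer is bijective on these groups, and hence on all values of
$\calk^*$ by \cite[Lemma 1.1 (b)]{Lueck05}. Proposition~\ref{pro:U} now gives
$\widehat\calh^*_U\cong\widehat\bbH^*_U(-;M)$, and Theorem~\ref{the:reduction}
gives $\widehat\calh^*_?\cong\widehat\bbH^*_?(-;M)$.

An isomorphism $\bbH^*_?(-;M)\cong\bbH^*_?(-;N)$ on relative finite pairs is
induced by some $f\in[M,N]$ by Proposition~\ref{pro:full}. It is bijective on the
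coefficients, so $f$ is invertible. Finally, $M$ occurs for the theory
$\bbH^*_?(-;M)$.
\end{proof}

\section{Existence and Uniqueness of the Chern Character}\label{sec:existence}

A complex $M$ is \emph{formal} if it is isomorphic in the derived category to
$\bigoplus_qH^q(M)[-q]$. The isomorphism can then be chosen to be the identity
on cohomology. We need a criterion for formality, which is a version for
unbounded complexes of an argument of Deligne \cite{Deligne}.

Fix $q\in\bbZ$ and a projective resolution $F_*$ of $H^q(M)$. Let
$V=\hom^\bullet(F_*,M)$, and let $V_p\subseteq V$ consist of the elements which
vanish on $F_i$ for $i<p$. This filtration is complete, and its spectral
sequence has
\begin{equation}\label{eq:ss}
E_2^{p,t}=\Ext^p(H^q(M),H^t(M)).
\end{equation}

\begin{lemma}\label{lem:formal}
Let $M$ be a cochain complex of modules over a small category. Suppose for each
$q$ that in \eqref{eq:ss} either $E_2^{r,q-r+1}=0$ for all $r\ge2$, or $d_r=0$
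for all $r\ge2$. Then $M$ is formal.
\end{lemma}

\begin{proof}
Choose $x_2\in V$ of degree $q$ with $dx_2\in V_2$ which represents
$\id\in E_2^{0,q}$. Suppose that $x_r$ with $dx_r\in V_r$ has been constructed.
The cocycle $dx_r$ defines a class in $E_2^{r,q-r+1}$. This class is zero. In the
first case this is clear, and in the second case $E_2=E_r$ and the class is
$d_r[x_r]$. Hence there is $y\in V_{r-1}$ with $d(x_r-y)\in V_{r+1}$. Put
$x_{r+1}=x_r-y$.

The $x_r$ converge to a cocycle whose component on $F_0$ is that of $x_2$. This
is a chain map $F_*[-q]\to M$ inducing the identity on $H^q$. The sum of these
maps over all $q$ is a quasi-isomorphism.
\end{proof}

The next lemma shows that $\Ext$-groups over $\bbQ\cali$ are detected by
$U$-spaces.

\begin{lemma}\label{lem:EM}
For every $\bbQ\cali$-module $N$ and $n\ge2$ there are a proper pointed
$U$-$CW$-complex $K_n$ and $\kappa\in[\widetilde C(K_n),N[n]]$ such that
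$$\kappa^*\colon\Ext^p_{\bbQ\cali}(N,N')\to\widetilde H^{n+p}_U(K_n;N')$$
is injective for all modules $N'$ and all $p\le n$.
\end{lemma}

\begin{proof}
Let $K_n$ represent $\widetilde H^n_U(-;N)$ and let $\kappa$ be the universal
class. Then $K_n^L$ is an Eilenberg-MacLane space of type $(N(L),n)$, and $C_UL$
acts trivially on its homotopy. Its reduced rational homology is $N(L)$ in
degree $n$ and vanishes in all other degrees below $2n$. By \eqref{eq:coinv} the
map $\kappa$ is bijective on homology in degrees below $2n$, and the homology of
$\cone(\kappa)$ vanishes in degrees $\le2n$. Hence $[\cone(\kappa),N'[n+p]]=0$
for $p\le n$, which implies the claim.
\end{proof}

\begin{theorem}[Chern characters and collapsing]\label{the:criterion}
Let $\calh^*_?$ be a proper equivariant cohomology theory with values in
$\bbQ$-modules satisfying the disjoint union axiom, and let $M$ be its complex.
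The following are equivalent.
\begin{enumerate}
\item $\calh^*_?$ has a Chern character;
\item The Atiyah-Hirzebruch spectral sequence collapses at $E_2$ for all groups
and all proper pairs;
\item It collapses at $E_2$ for all proper $U$-$CW$-pairs;
\item $M$ is formal.
\end{enumerate}
\end{theorem}

\begin{proof}
The spectral sequence of $\calbh^*_G$ collapses, so (a) implies (b). Clearly (b)
implies (c), and (d) implies (a) by Theorem~\ref{the:derived}.

Assume (c) and fix $q$. Apply Lemma~\ref{lem:EM} to $N=H^q(M)$ and represent
$\kappa$ by a chain map $\widetilde C(K_n)\to F_*[n]$. It induces a map from
\eqref{eq:ss} to the Atiyah-Hirzebruch spectral sequence of $K_n$, which raises
$p$ by $n$ and is injective on $E_2^{p,*}$ for $p\le n$. Suppose that $r\ge2$ is
minimal with $d_r\ne0$ in \eqref{eq:ss}, say $d_rx\ne0$ with $x\in E_r^{p,t}$.
Take $n\ge p+r$. Both spectral sequences have $E_r=E_2$, so the image of $d_rx$
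is a non-zero value of $d_r$ for $K_n$. This contradicts (c). Hence
Lemma~\ref{lem:formal} gives (d).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{the:optimal}]
(a) If \eqref{eq:E} holds, every complex with cohomology $N^*$ is formal by
Lemma~\ref{lem:formal}, and Theorem~\ref{the:criterion} applies.

Conversely, let $e\in\Ext^r_{\bbQ\cali}(N^q,N^{q-r+1})$ be non-zero with $r\ge2$.
Choose a distinguished triangle
$$M'\xrightarrow{u}N^q[-q]\xrightarrow{e}N^{q-r+1}[r-q]\to M'[1]$$
and put $M=M'\oplus\bigoplus_{t\ne q,\,q-r+1}N^t[-t]$. Then $H^*(M)=N^*$. If $M$
were formal, there would be a morphism $N^q[-q]\to M$ inducing the identity on
$H^q$. Its component in $M'$ would be a section of $u$, forcing $e=0$. So
$\bbH^*_?(-;M)$ has no Chern character by Theorem~\ref{the:criterion}.

(b) Put $N=\bigoplus_qN^q[-q]=\prod_qN^q[-q]$. Two Chern characters differ by an
automorphism of $\bbH^*_?(-;N)$ which is the identity on the coefficients. By
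Proposition~\ref{pro:full} every endomorphism of this theory is induced by an
element of
$$[N,N]=\prod_{q\in\bbZ}\ \prod_{r\ge0}\Ext^r_{\bbQ\cali}(N^q,N^{q-r}).$$
If \eqref{eq:U} holds, such an endomorphism is therefore determined by its
effect on the coefficients.

Conversely, let $e\in\Ext^r_{\bbQ\cali}(N^q,N^{q-r})$ be non-zero with $r\ge1$.
Then $\id+e$ induces an automorphism which is the identity on the coefficients.
By Lemma~\ref{lem:EM} it is not the identity on $K_n$ for $n\ge\max\{r,2\}$.
\end{proof}

\begin{corollary}[General ground rings]\label{cor:R}
Let $R$ be a commutative ring containing $\bbQ$ and let $\calh^*_?$ be a proper
equivariant cohomology theory with values in $R$-modules. If its coefficients
satisfy \eqref{eq:E}, it has a $\bbQ$-linear Chern character on relative finite
pairs, and on all proper pairs if the disjoint union axiom holds. If they also
satisfy \eqref{eq:U}, this Chern character is unique and $R$-linear.
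\end{corollary}

\begin{proof}
Existence follows from Theorem~\ref{the:derived} and Lemma~\ref{lem:formal}. As
in the last proof, \eqref{eq:U} implies that an endomorphism of $\calbh^*_?$,
possibly defined only on relative finite pairs, is determined by its effect on
the coefficients. This gives uniqueness. It also gives
$\ch\circ\lambda\circ\ch^{-1}=\lambda$ for multiplication with $\lambda\in R$.
\end{proof}

\begin{remark}[Mackey structures]\label{rem:Lueck}
A rational Mackey functor is injective over $\bbQ\Sub(G,\calf)$ for every $G$ by
\cite[Theorem 5.2]{Lueck05}. Taking $G=U$, it is an injective
$\bbQ\cali$-module. For injective coefficients \eqref{eq:E} and \eqref{eq:U}
hold, and
$$\calbh^n_G(X,A)=\prod_{p+q=n}\hom_{\bbQ\cali}\bigl(H_p(C(X,A)),\calh^q\bigr).$$
Homology commutes with directed unions, so $\widehat{\calbh}=\calbh$. Thus
Corollary~\ref{cor:R} yields an $R$-linear transformation
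$\calh^*_?\to\widehat\calh^*_?\cong\calbh^*_?$ on all proper pairs. It has the
properties asserted in \cite[Theorems 4.6 and 5.5 (b)]{Lueck05}, and by
uniqueness it agrees with the transformation constructed there.
\end{remark}

\begin{example}[A condition on finite groups]
For a finite group $H$ let $E_{\mathcal P}H$ be the classifying space for the
family of proper subgroups. We claim that \eqref{eq:E} holds if
$$H^1_H(E_{\mathcal P}H;N^q)=0\quad\text{for all finite groups $H$ and all } q.$$

Let $S_H$ be the module which agrees with $\bbQ\mor_\cali(?,H)$ on groups
isomorphic to $H$ and vanishes elsewhere. By \eqref{eq:XL} the complex
$C(\cone(E_{\mathcal P}H),E_{\mathcal P}H)$ is a free resolution of $S_H$. Hence
$\Ext^2(S_H,N^q)\cong H^1_H(E_{\mathcal P}H;N^q)=0$. Any module $P$ is the union
of its submodules $P_k$ given by the values on groups of order $\le k$. By
Maschke's theorem $P_k/P_{k-1}$ is a direct summand in a sum of modules $S_H$. So
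the groups $\Ext^2(P_k,N^q)$ vanish, and the tower $\Ext^1(P_k,N^q)$ has
surjective structure maps. The Milnor sequence gives $\Ext^2(P,N^q)=0$. Thus
$N^q$ has injective dimension at most one, and the claim follows.
\end{example}

\section{Theories without a Chern Character}\label{sec:counter}

In this section we prove Theorem~\ref{the:groups}. We begin with the positive
part. Let $\calc\subseteq\cali$ be the full subcategory whose objects are the
finite subgroups of $\bbQ/\bbZ$ of prime power order.

\begin{lemma}\label{lem:hereditary}
Every $\bbQ\calc$-module $N$ has projective dimension at most one.
\end{lemma}

\begin{proof}
For a non-trivial object $B$ let $i\colon B'\to B$ be the inclusion of its
maximal subgroup. Consider the sequence
\begin{multline*}
0\to\bigoplus_{B\ne1}N(B)\otimes_{\bbQ[\aut B]}\bbQ\mor(?,B')\\
\xrightarrow{\partial}\bigoplus_BN(B)\otimes_{\bbQ[\aut B]}\bbQ\mor(?,B)
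\xrightarrow{\epsilon}N\to0,
\end{multline*}
where $\epsilon(x\otimes\phi)=N(\phi)x$ and
$\partial(x\otimes\phi)=x\otimes i\phi-N(i)x\otimes\phi$. The two sums are
projective by Maschke's theorem, and $\epsilon\circ\partial=0$.

Evaluate at an object $L$. The first sum then runs over $B\supsetneq L$ and the
second over $B\supseteq L$. The summand $B=L$ is mapped isomorphically onto
$N(L)$. For $B\supsetneq L$ we have $\mor(L,B')=\mor(L,B)$. So modulo the summand
$B=L$, the map $\partial$ is the identity minus a map which lowers the order of
$B$, and is therefore bijective. Hence the sequence is exact.
\end{proof}

All our counterexamples use the following pair. Let $H_1$ and $H_2$ be subgroups
of a finite group $H$ and put $K=H_1\cap H_2$. Let $A$ be the $H$-graph with
vertices $H/H_1\amalg H/H_2$ and edges $H/K$, and put $X=\cone(A)$. The Bredon
cochain complex of $(X,A)$ with coefficients in a module $P$ is
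\begin{equation}\label{eq:test}
P(H)\to P(H_1)\oplus P(H_2)\to P(K)
\end{equation}
in degrees $0$, $1$ and $2$. Up to sign, the first map is given by the
restrictions and the second by their difference.

\begin{proposition}\label{pro:counter}
Let $H$ be a finite group which is not cyclic of prime power order. Then there
are subgroups $H_1$, $H_2$ and a complex $M$ concentrated in degrees $0$ and $1$
such that $\calh^*_?=\bbH^*_?(-;M)$ satisfies
$$\calh^2_H(X,A)=0\qquad\text{and}\qquad\calbh^2_H(X,A)\ne0.$$
\end{proposition}

\begin{proof}
A finite group is not the union of the conjugates of a proper subgroup. So if
all maximal subgroups of $H$ were conjugate, some element would lie in none of
them. Then $H$ would be cyclic with only one maximal subgroup, and hence of prime
power order. We can therefore choose non-conjugate maximal subgroups $H_1$ and
$H_2$. We do so such that the order $k$ of $K=H_1\cap H_2$ is as large as
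possible.

For a finite group $L$ let $S(L)$ be the set of subgroups $L'\subseteq L$ with
$k<|L'|<|H|$. Let $N(L)$ be the space of functions $f\colon S(L)\to\bbQ$ which
are invariant under conjugation in $L$ and satisfy $f(L')=f(L'')$ whenever
$L'\subseteq L''$. Restriction of functions makes $N$ a $\bbQ\cali$-module. Let
$M^0$ be the constant module $\bbQ$, let $M^1=N$, and let the differential send a
number to the corresponding constant function.

We have $N(K)=0$ since $S(K)$ is empty. We have $N(H_j)=\bbQ$ since $H_j$ is the
largest element of $S(H_j)$. By the choice of $k$, all maximal subgroups of $H$
containing a given $L'\in S(H)$ are conjugate. Hence the function on $S(H)$ which
is $1$ on the subgroups of conjugates of $H_1$ and $0$ elsewhere belongs to
$N(H)$. It restricts to $(1,0)\in N(H_1)\oplus N(H_2)$, while the constant
function $1$ restricts to $(1,1)$.

So for $P=M^1$ the complex \eqref{eq:test} has cohomology only in degree $0$. For
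$P=M^0$ it is acyclic. This implies $\calh^n_H(X,A)=0$ for $n\ne1$. On the other
hand, $P=H^0(M)$ satisfies $P(H_1)=P(H_2)=0$ and $P(K)=\bbQ$. Hence
$\calbh^2_H(X,A)$ contains $H^2_H(X,A;P)=\bbQ$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{the:groups}]
Obviously (a) implies (b). If (c) fails for the finite subgroup $H\subseteq G$,
then (b) fails for the theory of Proposition~\ref{pro:counter} and the pair
$\ind_H^G(X,A)$.

Assume (c). By Theorem~\ref{the:derived} we may suppose
$\calh^*_?=\bbH^*_?(-;M)$. For every proper $G$-$CW$-pair, the modules $C_p(X,A)$
are sums of modules $\bbQ\mor_\cali(?,B)$ with $B\in\calc$. By the Yoneda lemma,
restriction to $\calc$ does not change $\hom^\bullet(C(X,A),M)$. So $\calh^*_G$
depends only on $M|_\calc$ as an object of the derived category of
$\bbQ\calc$-modules. This object is formal by Lemmas~\ref{lem:formal} and
\ref{lem:hereditary}, which proves (a).
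\end{proof}

\begin{example}[Induction for arbitrary homomorphisms]
Sometimes one requires induction maps, not necessarily bijective, for all
homomorphisms, see for instance \cite[Definition 10.1]{LueckAssembly}. We show
that even this does not guarantee a Chern character.

Define $\calj$ like $\cali$, but with all homomorphisms. Let $M$ be the
restriction to $\cali$ of a complex of $\bbQ\calj$-modules. If we allow all
homomorphisms $\phi$ in \eqref{eq:XL} and work over $\calj$, the complex
$\hom^\bullet(C(X,A),M)$ does not change, again by the Yoneda lemma. Hence
$\bbH^*_?(-;M)$ has induction maps for all homomorphisms.

Let $H$ be the quaternion group of order eight and let $H_1\ne H_2$ be subgroups
of order four. Then $K$ is the center. Let $M$ be the complex
$$d\colon\bbQ\mor_\calj(?,H_1)\oplus\bbQ\mor_\calj(?,H_2)\to\bbQ\mor_\calj(?,H)$$
in degrees $0$ and $1$, where $d$ is induced by the inclusions. Put $P=\ker(d)$.
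The element $\id_H\in M^1(H)$ restricts to $d(\id_{H_j})$ on $H_j$. So it defines
a class in the term $E_2^{0,1}$ of the Atiyah-Hirzebruch spectral sequence of the
pair $(X,A)$ above. Its image under $d_2$ is, up to sign, the class of
$(i_1,-i_2)$ in
$$E_2^{2,0}=\operatorname{coker}\bigl(P(H_1)\oplus P(H_2)\to P(K)\bigr),$$
where $i_j\colon K\to H_j$ is the inclusion.

Let $\lambda\colon M^0(K)\to\bbQ$ read off the coefficient of $i_1$. For
$a\in M^0(H_j)$, the value of $\lambda$ on the restriction of $a$ is the sum of
the coefficients in $a$ of the isomorphisms $H_j\to H_1$. This equals the sum of
the coefficients in $d(a)$ of the classes of homomorphisms whose image is the
normal subgroup $H_1$. So it vanishes for $a\in P(H_j)$. Since
$\lambda(i_1,-i_2)=1$, we conclude $d_2\ne0$.
\end{example}

\section{Equivariant Theories and Spectra}\label{sec:spectra}

Finally we return to theories with values in abelian groups and prove
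Theorem~\ref{the:spectra}. Write $\calg^G(S)$ for the transport groupoid of a
$G$-set $S$. Recall that a functor $\bfE$ from $\GROUPOIDS$ to spectra which
respects equivalences defines an equivariant theory, whose part for $G$ is
represented by $\bfE\circ\calg^G$. This is explained for homology in
\cite[Section 6]{LueckReich} and for cohomology in
\cite[Example 1.8]{Lueck05}. Only faithful functors are needed, because the
induction structure involves only orbits on which the kernel acts freely.

\begin{lemma}\label{lem:Borel}
Let $g\colon Y\to Y'$ be a map of proper $U$-$CW$-complexes. Suppose for every
finite $L\subseteq U$ that
$$EC_UL\times_{C_UL}Y^L\to EC_UL\times_{C_UL}Y'^L$$
is bijective on integral homology. Then $g$ induces an isomorphism on the
$U$-part of every proper equivariant homology or cohomology theory.
\end{lemma}

\begin{proof}
By Lemmas~\ref{lem:fixed}~(b) and \ref{lem:homology} this holds for $\Phi g$. Now
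use the natural isomorphism \eqref{eq:theta}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{the:spectra}]
Put $\calo=\Or(U,\calf)$. By Theorem~\ref{the:Brown}~(a) or (c), the $U$-part of
the given theory is represented by an $\calo$-spectrum $\bfF$. For a groupoid
$\calg$ define a contravariant $\calo$-space by
$$W(\calg)(U/L)=B\Fun^{\mathrm{inj}}\bigl(\calg^U(U/L),\calg\bigr),$$
the classifying space of the groupoid of faithful functors and natural
isomorphisms. Let $QW\to W$ be the functorial approximation by a free
$\calo$-$CW$-complex given by the bar construction \cite[Section 3]{DavisLueck}.
Put
$$\bfE(\calg)=\map_\calo(QW(\calg)_+,\bfF)\qquad\text{or}\qquad
\bfE(\calg)=QW(\calg)_+\wedge_\calo\bfF$$
in the cohomological or homological case respectively. This is a functor on
$\GROUPOIDS$ which respects equivalences. By Theorem~\ref{the:reduction} it
suffices to connect the $\calo$-spectra $\bfE\circ\calg^U$ and $\bfF$ by weak
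equivalences.

Sending a $U$-map to the induced functor of transport groupoids defines maps of
$\calo$-spaces
$$\eta\colon\mor_\calo(?,U/H)\to W(\calg^U(U/H)),$$
natural in $U/H$. In the cohomological case we obtain natural maps
$$\bfE(\calg^U(U/H))\xrightarrow{(Q\eta)^*}
\map_\calo(Q\mor_\calo(?,U/H)_+,\bfF)\xleftarrow{\simeq}\bfF(U/H),$$
and dually in the homological case. The map $Q\eta$ corresponds to a map of
proper $U$-$CW$-complexes. So by Lemma~\ref{lem:Borel} it remains to show, for
finite $L\subseteq U$ and $C=C_UL$, that $\eta(U/L)$ induces a homology
isomorphism on Borel constructions for $C$.

Write $\widehat L$ and $\widehat C$ for the groupoids with one object given by
$L$ and $C$, and put
$$\calw=\Fun^{\mathrm{inj}}\bigl(\calg^U(U/L),\calg^U(U/H)\bigr),\qquad
\calw_0=\Fun^{\mathrm{inj}}\bigl(\widehat L,\calg^U(U/H)\bigr).$$
The group $C$ acts on $\calw$ by $(cF)(uL)=F(ucL)$. The Borel construction of
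$B\calw$ is the classifying space of the groupoid $\calw\rtimes C$. Its objects
are those of $\calw$, and a morphism $F\to F'$ is a pair $(c,\tau)$ consisting of
$c\in C$ and a natural isomorphism $\tau\colon cF\to F'$. The map on Borel
constructions is induced by the functor
$$\eta'\colon\calg^C\bigl((U/H)^L\bigr)\to\calw\rtimes C$$
which sends $x$ to the functor induced by $uL\mapsto ux$, and $c$ to $(c,\id)$.

Restriction to the object $1L$ is an equivalence $\calw\to\calw_0$. It extends to
a functor
$$\rho\colon\calw\rtimes C\to\calw_0,\qquad
\rho(c,\tau)=\tau_{1L}\circ F(c\colon1L\to cL).$$
This formula defines a natural isomorphism because $c$ centralizes $L$, and it
respects composition by the naturality of $\tau$. Together with the projection,
$\rho$ gives a functor $\calw\rtimes C\to\calw_0\times\widehat C$ over
$\widehat C$. It is an equivalence on fibers and hence an equivalence. By
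Lemma~\ref{lem:acyclic} the map $B\rho$ is a homology isomorphism.

An object of $\calw_0$ is a pair $(x,\phi)$ consisting of $x\in U/H$ and an
embedding $\phi\colon L\to U$ whose image fixes $x$. A morphism
$(x,\phi)\to(x',\phi')$ is an element $u\in U$ with $ux=x'$ and
$u\phi u^{-1}=\phi'$. The functor $\rho\circ\eta'$ identifies
$\calg^C((U/H)^L)$ with the full subgroupoid on which $\phi$ is the inclusion.
All embeddings of $L$ into $U$ are conjugate, so $\rho\circ\eta'$ is an
equivalence. Hence $B\eta'$ is a homology isomorphism, and
Theorem~\ref{the:spectra} is proved.
\end{proof}

\end{document}
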